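# The Navier–Stokes limit of the Leray-deconvolution model: smooth convergence off the singular set, and the necessity of subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layton and Lewandowski proved that a subsequence of their Leray-deconvolution approximations converges in $L^2$ to a weak Navier–Stokes solution as the deconvolution order tends to infinity. We show that the convergence holds with all spatial derivatives, locally uniformly, exactly on the regular set of the limit. We also show that the subsequence cannot be dispensed with: for zero initial velocity and one fixed admissible force, the approximations have continuum many limit points. The second result also holds for Leray's original regularization and for the Fourier–Galerkin method.

## 1. Introduction

Let $\mathbb T=\mathbb R^3/(2\pi\mathbb Z)^3$ and $T>0$, and normalize the viscosity to $1$. Let $\mathbf H_s$ be the space of mean-zero divergence-free $H^s$ fields, and put $\mathcal F=L^2(0,T;\mathbf H_{-1})$. The Leray-deconvolution model is
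$$\partial_tw+(Hw\cdot\nabla)w-\Delta w+\nabla q=Hf,\qquad \operatorname{div}w=0,\qquad w(0)=Hu_0,\tag{1}$$
where
$$H=H_{N,\delta}=I-\big(I-(I-\delta^2\Delta)^{-1}\big)^{N+1}.$$
For $u_0\in\mathbf H_0$ and $f\in\mathcal F$ it has a unique solution, which satisfies the energy equality [LL, Theorem 3.1].

A *Leray–Hopf solution* of the Navier–Stokes equations is a weak solution in $C_w([0,T];\mathbf H_0)\cap L^2(0,T;\mathbf H_1)$ that satisfies the energy inequality from time $0$ and from almost every later time. It is *suitable* if it also satisfies the local energy inequality. Its *singular set* $\mathcal S\subset\mathbb T\times(0,T)$ consists of the points near which it is not essentially bounded.

### Previous results

The main theorem of [LL] states that, for fixed $\delta$, there are $N_j\to\infty$ along which the solutions of (1) converge to a weak Navier–Stokes solution, weakly in $L^2\mathbf H_1$ and strongly in $L^2\mathbf H_0$. The strongest refinement I know is due to Ali [A, §7.3]. He allows fractional filters and $\delta\to0$ and/or $N\to\infty$, obtains convergence in $L^p$ for $p<10/3$, and shows that the limit is suitable. Berselli and Lewandowski [BL] treat a related deconvolution model. For Leray's compactly supported mollifier on $\mathbb R^3$, without force, Choi and Vasseur [CV] proved local regularity criteria that are uniform in the mollification radius.

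These convergence theorems pass to a subsequence, as does Leray's [L]. Leray–Hopf solutions are now known to be non-unique with a force [ABC1, ABC2], and unforced examples appear in the preprints [HWY, HQSZ]. Non-uniqueness does not decide whether subsequences are needed, because a regularization could still select one solution. Failure of selection is known for the vanishing viscosity limit to the forced Euler equations [BCCDS]. I know of no such result for regularizations of the Navier–Stokes equations with fixed data.

### New results

Throughout, $(N_j,\delta_j)$ is any sequence with
$$\varepsilon_j:=\delta_j/\sqrt{N_j+1}\to0,$$
and $w_j$ is the corresponding solution of (1). The setting of [LL] is $\delta_j=\delta$, $N_j=j$.

**Theorem A.** *Let $u_0\in\mathbf H_0$, and let $f\in\mathcal F$ be smooth for $t>0$. Then $(w_j)$ is precompact in $L^2(\mathbb T\times(0,T))$, and each limit point $u$ is a suitable Leray–Hopf solution. Along any subsequence converging to $u$ in $L^2$,*
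$$\nabla^kw_j\to\nabla^ku\quad\text{locally uniformly on }(\mathbb T\times(0,T))\setminus\mathcal S,\quad\text{for every }k\ge0.\tag{2}$$
*The set $\mathcal S$ has zero one-dimensional parabolic Hausdorff measure. On every neighbourhood of a point of $\mathcal S$ one has $\sup|w_j|\to\infty$, so the set in (2) is optimal.*

The new assertion is (2). It implies, for instance, that any excess dissipation in the limit is carried by $\mathcal S$.

**Theorem B.** *There is a force $f$, smooth on $\mathbb T\times(0,T]$, with*
$$\|f(t)\|_{L^2}\le Ct^{-3/4},\qquad \|f(t)\|_{\mathbf H_{-1}}\le Ct^{-1/4},\tag{3}$$
*such that for $u_0=0$ the sequence $(w_j)$ has continuum many distinct Leray–Hopf limit points in $L^2$. In particular, $(w_j)$ does not converge, even in distributions.*

By (3), $f\in\mathcal F\cap L^1(0,T;L^2)$, so $f$ is admissible in the main theorem of [LL]. It is singular at $t=0$ and depends on the sequence $(N_j,\delta_j)$. No claim of non-convergence is made for $f=0$.

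Theorem B is a case of the following general result.

**Theorem C.** *Let $G$ be the group of twelve rotations generated by the cyclic permutation of coordinates and the sign changes of two coordinates. Call a vector field symmetric if it is $G$-invariant. Suppose that the maps $\Phi_j:\mathcal F\to L^2(\mathbb T\times(0,T))$ satisfy:*

- **(S1)** *each $\Phi_j$ is continuous;*
- **(S2)** *if $f$ is symmetric on $(0,t)$, then so is $\Phi_jf$;*
- **(S3)** *for each $f$, the sequence $(\Phi_jf)$ is precompact, and its limit points are Leray–Hopf solutions with data $(0,f)$.*

*Then the conclusion of Theorem B holds for $w_j=\Phi_jf$.*

By the standard existence and uniqueness proofs, these hypotheses also hold for Leray's regularization with a radial mollifier and for Fourier–Galerkin truncation to balls or cubes.

To prove Theorem C, we build a force with exactly one symmetric Leray–Hopf solution, which the scheme must therefore select. This solution is unstable to non-symmetric perturbations. Small pulses in the force, at earlier and earlier times, then change the selected solution infinitely often.

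## 2. Preliminaries

**Lemma 1.** *$H_{N,\delta}$ is convolution on $\mathbb R^3$ with $K^\varepsilon=\varepsilon^{-3}K_N(\cdot/\varepsilon)$, where $\varepsilon=\delta/\sqrt{N+1}$ and $\int K_N=1$. For all $l,L\ge0$, uniformly in $N$,*
$$|\nabla^lK_N(x)|\le C_{l,L}|x|^{-1-l}(1+|x|)^{-L}.$$

*Proof.* With $n=N+1$, the symbol of $H$ is $h_n(\varepsilon^2|k|^2)$, where $h_n(s)=1-(1+\frac1{ns})^{-n}\in[0,1]$. We claim that $|h_n^{(l)}(s)|\le C_l(1+s)^{-1-l}$.

On the disc $|\zeta-s|\le s/2$ we have $\operatorname{Re}(1/\zeta)\ge2/(3s)$ and $|h_n(\zeta)|\le1/|\zeta|$. Cauchy's estimate gives the claim for $s\ge1$. For $s\le1$ and $n\ge l\ge1$, apply Cauchy's estimate using
$$|1-h_n(\zeta)|\le\Big(1+\frac2{3ns}\Big)^{-n}\le\Big(1+\frac2{3ls}\Big)^{-l}\le C_ls^l.$$
The finitely many $h_n$ with $n<l$ are smooth on $[0,1]$, so the claim follows.

Thus $h_n(|\xi|^2)$ is bounded in the symbol class $S^{-2}$, and the standard kernel estimate [St, Ch. VI, §4] applies. ∎

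Hence the operators $H_j=H_{N_j,\delta_j}$ form an approximate identity, uniformly bounded on Lebesgue and Hölder spaces. For $\varepsilon\le1$ and periodic $v$ we also have
$$\int_{|y|>r}|\nabla^lK^\varepsilon(y)||v(x-y)|\,dy\le C_{r,l}\,\varepsilon\|v\|_{L^1(\mathbb T)}.\tag{4}$$

**The Oseen kernel.** Let $\mathbb P$ be the Leray projection. For a matrix field $R$, put
$$\mathcal OR(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}R(s)\,ds.$$
On $\mathbb R^3$ this is convolution with a kernel $O(x,t)$, parabolically homogeneous of degree $-4$, which satisfies the classical bounds
$$|\partial_t^i\nabla^lO(x,t)|\le C(|x|+\sqrt t)^{-4-l-2i}.\tag{5}$$
On $\mathbb T$ the kernel is the periodization of $O$. It differs from $O$ by a bounded function on $|x|\le2$. In both cases the spatial $L^1$ norm of the kernel is at most $Ct^{-1/2}$. On $\mathbb T$,
$$|\widehat{\mathcal OR}(k,t)|\le C|k|\int_0^t\|R(s)\|_1\,ds.\tag{6}$$

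**Compactness** (as in [LL, A]). Put $b_j=H_jw_j$. The energy equality bounds $w_j$ and $b_j$ in $L^\infty\mathbf H_0\cap L^2\mathbf H_1$, and the equation bounds $\partial_tw_j$ in $L^{4/3}\mathbf H_{-1}$. By the Aubin–Lions lemma, $(w_j)$ is precompact in $L^2$.

Suppose $w_j\to u$ in $L^2$. Then $b_j\to u$ in $L^2$ too. By interpolation, both converge in $L^3_{t,x}$ and in $L^4_tL^{8/3}_x$. By the Calderón–Zygmund theorem,
$$q_j=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(w_j\otimes b_j)\to p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u\otimes u)\quad\text{in }L^{3/2}_{t,x}\cap L^2_tL^{4/3}_x.$$
A further subsequence converges in $L^2_x$ at almost every time. Passing to the limit in the equation and in the energy equality shows that $u$ is a Leray–Hopf solution. This proves (S3) for (1).

Property (S2) follows from uniqueness, since $H$ has a radial symbol. Property (S1) follows from Gronwall's lemma: since $\|He\|_\infty\le C_{N,\delta}\|e\|_2$, the difference $e=w-\tilde w$ of two solutions obeys
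$$\tfrac d{dt}\|e\|_2^2\le C_{N,\delta}\|\tilde w\|_2^2\|e\|_2^2+C\|f-\tilde f\|_{\mathbf H_{-1}}^2.$$
So Theorem C implies Theorem B.

## 3. Proof of Theorem A

Here $w=w_j$ is smooth for $t>0$. For smooth $\varphi\ge0$ vanishing near time $0$,
$$\int|w|^2\varphi\,\Big|_t+2\int_0^t\!\!\int|\nabla w|^2\varphi=\int_0^t\!\!\int\Big[|w|^2(\partial_t+\Delta)\varphi+(|w|^2b+2qw)\cdot\nabla\varphi+2\varphi\,Hf\cdot w\Big].\tag{7}$$
The convergences above show that $u$ is suitable. The measure statement is then the Caffarelli–Kohn–Nirenberg theorem [CKN]. If a subsequence of $w_j$ is bounded near a point, so is $u$, and this gives the last assertion.

It remains to prove (2). We use an iteration in the style of [CKN, K], in which the nonlocal drift must also be controlled at scales below $\varepsilon_j$. Fix $(x_0,t_0)\notin\mathcal S$, and let $F$ bound all the $|H_jf|$ for $t\ge t_0/2$.

**Step 1: a decay estimate.** For $Q_r=B_r(x_1)\times(t_1-r^2,t_1]$, define
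$$E(r)=r^{-1/2}\big(\|w\|_{L^\infty L^2(Q_r)}+\|\nabla w\|_{L^2(Q_r)}\big),$$
$$P(r)=r^{-5/4}\|q\|_{L^2L^{4/3}(Q_r)},\qquad\beta(r)=r^{-1/2}\|b\|_{L^\infty L^2(Q_r)}.$$
Rescale to $r=1$ and $(x_1,t_1)=0$, and let $\theta\le1/4$. In (7), take $\varphi$ to be $\theta^2\Gamma(x,\theta^2-t)$ times a cutoff for $Q_1$ that equals $1$ on $Q_{1/2}$, where $\Gamma$ is the heat kernel. Then $\varphi\ge c\theta^{-1}$ on $Q_\theta$, while $\varphi+|\nabla\varphi|\le C\theta^{-2}$ and $|(\partial_t+\Delta)\varphi|\le C\theta^2$ on $Q_1$.

Use $\|w\|_{L^2L^4(Q_1)}\le CE(1)$ and scale back. With all quantities on the right evaluated at $r$,
$$E(\theta r)^2\le C\theta^2E^2+C\theta^{-2}\big(\beta E^2+PE+Fr^3E\big).$$
On $B_r$, the pressure is $(-\Delta)^{-1}\operatorname{div}\operatorname{div}(1_{B_r}w\otimes b)$ plus a harmonic function. Hence
$$P(\theta r)\le C\theta P+C\theta^{-5/4}\beta E.$$
Put $\Psi=E+\theta^{-4}P$. If $\beta(r)\le1$, Young's inequality yields
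$$\Psi(\theta r)\le C\big(\theta+\theta^{-6}\beta(r)^{1/2}\big)\Psi(r)+C\theta^{-3}Fr^3.$$
We can therefore fix absolute constants $\theta$ and $\beta_0$ such that
$$\beta(r)\le\beta_0\quad\Longrightarrow\quad\Psi(\theta r)\le\tfrac12\theta^{3/4}\Psi(r)+C_1Fr^3.\tag{8}$$

**Step 2: the first scale.** Near $(x_0,t_0)$ the field $u$ is bounded. Splitting $u\otimes u$ into near and far parts shows that $p\in L^\infty_tL^6_x$ there.

Consider all centres with $|x_1-x_0|<r_0$ and $|t_1-t_0|<r_0^2$. Apply (7) with a single cutoff at scale $r_0$ that equals $1$ on all the cylinders $Q_{2r_0}$. By strong convergence, for small $r_0$,
$$\limsup_j\sup_{(x_1,t_1)}E(2r_0)\le C_{u,f}\,r_0,\qquad\limsup_j\sup_{(x_1,t_1)}P(r_0)\le C_{u,f}\,r_0^{3/2}.$$
Let $\eta>0$ be a small absolute constant. Fix $r_0$ so small that $C_1Fr_0^3\le\frac12\theta^{3/4}\eta$, and that $E(2r_0)+\Psi(r_0)\le\eta$ for all these centres and all large $j$.

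**Step 3: induction.** Put $r_i=\theta^ir_0$ and $L=\eta r_0^{-3/4}$. Suppose that $\Psi(r_i)\le Lr_i^{3/4}$ for $i\le k$. Fix $t\in(t_1-r_k^2,t_1]$ and let $v=1_{B_{2r_0}}w(t)$, regarded as a function on $\mathbb R^3$. Then
$$\|v\|_{L^2(B_r)}\le CLr^{5/4}\qquad\text{for all }r\ge r_k.$$
If $r_k\ge\varepsilon$, Minkowski's inequality gives
$$\|K^\varepsilon*v\|_{L^2(B_{r_k})}\le CL\int|K_N(y)|(r_k+\varepsilon|y|)^{5/4}dy\le CLr_k^{5/4}.$$
If $r_k<\varepsilon$, apply Cauchy–Schwarz on $B_{2\varepsilon}$ and on the surrounding dyadic shells. By Lemma 1, on $B_{r_k}$,
$$|K^\varepsilon*v|\le C\sum_{i\ge1}4^{-i}\varepsilon^{-3/2}L(2^i\varepsilon)^{5/4}\le CL\varepsilon^{-1/4}\le CLr_k^{-1/4},$$
which gives the same $L^2$ bound.

By (4), $|b-K^\varepsilon*v|\le\eta/r_0$ on $B_{r_0}$ for large $j$, independently of $k$ and of the centre. Hence $\beta(r_k)\le CLr_k^{3/4}\le C\eta\le\beta_0$, and (8) closes the induction. Consequently, uniformly in the centre and in large $j$,
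$$\iint_{Q_r}|w_j||b_j|\le r^3E(r)\beta(r)\le CL^2r^{9/2}\qquad(r\le r_0).\tag{9}$$

**Step 4: convergence.** Let $Y$ solve the Stokes problem with data $(u_0,f)$. It is smooth for $t>0$, and
$$w_j=H_jY+\mathcal O(w_j\otimes b_j),\qquad u=Y+\mathcal O(u\otimes u).$$
By (5), (9) and a dyadic decomposition, $Q_r$ contributes $O(r^{1/2})$ to either Duhamel integral at $(x_1,t_1)$. Therefore
$$|w_j-u|(x_1,t_1)\le|H_jY-Y|(x_1,t_1)+Cr^{1/2}+Cr^{-4}\|w_j\otimes b_j-u\otimes u\|_{L^1_{t,x}}.$$
Letting $j\to\infty$ and then $r\to0$ proves (2) for $k=0$.

Suppose now that $w_j$ is bounded in $L^\infty_tC^s_x$ on a cylinder. By a cutoff and (4), so are $b_j$ and $w_j\otimes b_j$ on a smaller cylinder. Split $w_j\otimes b_j$ with a space-time cutoff. The near part gains half a derivative under $\mathcal O$, because $\|O(t)*g\|_{C^{s+1/2}}\le Ct^{-3/4}\|g\|_{C^s}$. The far part is bounded in $L^1$, so by (5) its contribution has bounded spatial derivatives of all orders.

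Thus $w_j$ is bounded in $L^\infty_tC_x^{s+1/2}$ on a still smaller cylinder. Iteration and interpolation give (2). ∎

## 4. A symmetric amplifier

### Notation

A *stress* is an integrable, complex, symmetric-matrix-valued function of $(x,t)$. We write $\|R\|$ for its space-time $L^1$ norm, and we put $V\odot z=V\otimes z+z\otimes V$.

Let $V$ be a bounded, real, compactly supported divergence-free field that vanishes for $t\notin[0,\tau]$. Set $\mathcal K_VR=V\odot\mathcal OR$. This is a Volterra operator whose kernel has norm at most $C\|V\|_\infty(t-s)^{-1/2}$. Hence $\mathcal K_V$ and $(I-\mathcal K_V)^{-1}$ are bounded on $L^1$, with bounds depending only on $\tau^{1/2}\|V\|_\infty$.

For $h$ bounded on $\operatorname{supp}V$, define the *response*
$$\mathcal T_Vh=(I-\mathcal K_V)^{-1}(V\odot h).$$
It is the unique stress with $R=V\odot(h+\mathcal OR)$. We write $\|\mathcal T_V\|$ for the $L^\infty\to L^1$ norm. On $\mathbb R^3$, the rescaled field $V_\ell(x,t)=\ell^{-1}V(x/\ell,t/\ell^2)$ satisfies
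$$\mathcal T_{V_\ell}\big[h(\cdot/\ell,\cdot/\ell^2)\big]=(\mathcal T_Vh)_\ell,\qquad\|\mathcal T_{V_\ell}\|=\ell^4\|\mathcal T_V\|.\tag{10}$$

The group $G$ acts by $(g\cdot v)(x)=gv(g^{-1}x)$ and $(g\cdot R)(x)=gR(g^{-1}x)g^{\top}$. Put
$$\omega=e^{2\pi i/3},\qquad M=\operatorname{diag}(1,\omega,\omega^2),\qquad\Theta(R)=\tfrac13\iint\operatorname{tr}(\bar MR).$$
Then $gMg^\top=\chi(g)M$ for a character $\chi$ of $G$, and $\Theta(g\cdot R)=\chi(g)\Theta(R)$. We say that $R$ has *type $\chi$* if $g\cdot R=\chi(g)R$ for all $g$.

A matrix fixed by the sign changes is diagonal. Applying the cyclic permutation then gives
$$R\text{ is }G\text{-invariant}\ \Rightarrow\ \iint R\in\mathbb CI,\qquad\quad R\text{ has type }\chi\ \Rightarrow\ \iint R=\Theta(R)M.\tag{11}$$
Moreover $O(x,t)I=0$, because $\mathbb P$ annihilates gradients. So an invariant stress has an unusually weak far field. Transfer between scales through the anisotropic part of an integrated stress is also the mechanism of [HQSZ]; we use none of their results.

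### The instability

We use the following theorem of Albritton, Brué and Colombo [ABC1], which builds on work of Vishik and of Jia and Šverák. It is stated in this form in [ABC2, §2.1].

**Theorem (ABC).** *There is a real divergence-free $U\in C_c^\infty(\mathbb R^3)$ such that the operator*
$$\mathcal LZ=\Delta Z+\tfrac12(1+\xi\cdot\nabla)Z-\mathbb P\operatorname{div}(U\odot Z)$$
*on $L^2_\sigma(\mathbb R^3)$, with domain $\{Z\in H^2\cap L^2_\sigma:\xi\cdot\nabla Z\in L^2\}$, has an eigenvalue $\sigma_0$ with $a:=\operatorname{Re}\sigma_0\ge10$. Moreover, $\|e^{\tau\mathcal L}\|\le C_\gamma e^{(a+\gamma)\tau}$ for all $\gamma>0$ and $\tau\ge0$.*

The last term of $\mathcal L$ is a relatively compact perturbation of an operator with spectrum in $\{\operatorname{Re}\sigma\le-1/4\}$. By the analytic Fredholm theorem, the resolvent of $\mathcal L$ is meromorphic for $\operatorname{Re}\sigma>-1/4$. Its residue at $\sigma_0$ is the Riesz projection $\Pi\ne0$.

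**Proposition 2.** *There are arbitrarily small $\rho>0$ for which some real, symmetric, divergence-free $V\in C_c^\infty(B_1\times(\frac14,1))$ satisfies, on $\mathbb R^3$,*
$$\|\mathcal T_V\|\le\rho^{-3.5},\qquad|\mu|\ge\rho^{-3.45},\quad\text{where }\mu:=\Theta\big(\mathcal T_V(OM)\big).$$

*Proof.* Let $\gamma=1/200$. The field $O(\cdot,\frac12)M$ is real-analytic and not identically zero. Choose $x_0\in B_{1/2}$ whose $G$-orbit has twelve points and for which $c:=O(x_0,\frac12)M\ne0$.

Given real divergence-free fields $v_1\in C_c^\infty(\mathbb R^3\times(0,1))$ and $v_2\in C_c^\infty(\mathbb R^3\times(1,2))$, and given $\lambda\ge2$, set
$$W=v_1+1_{[1,\lambda^2]}(t)\,t^{-1/2}U(x/\sqrt t)+(v_2)_\lambda.$$
Constants in this proof may depend on $v_1$ and $v_2$, but not on $\lambda$. The field $W$ is supported in $B_{C\lambda}\times[0,2\lambda^2]$. With $\langle t\rangle=1+t$, it satisfies $\|W(t)\|_p\le C\langle t\rangle^{3/(2p)-1/2}$.

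**Step 1: upper bound.** Let $S_W(t,s)$ be the propagator of $\partial_tz-\Delta z+\mathbb P\operatorname{div}(W\odot z)=0$. For $0<t-s\le\langle s\rangle$, iterating Duhamel's formula gives
$$\|S_W\mathbb P\operatorname{div}\|_{1\to1}\le C(t-s)^{-1/2},\qquad\|S_W\|_{1\to2}\le C(t-s)^{-3/4},\qquad\|S_W\|_{2\to2}\le C.$$
On $[1,\lambda^2]$, the substitution $z=t^{-1/2}Z(x/\sqrt t,\log t)$ turns the equation into $\partial_\tau Z=\mathcal LZ$. Hence $\|S_W(t,s)\|_{2\to2}\le C(\langle t\rangle/\langle s\rangle)^{a+1/4+\gamma}$ for $s\le t\le2\lambda^2$. Combining these bounds,
$$\|W(t)\odot S_W(t,s)\mathbb P\operatorname{div}\|_{1\to1}\le C\begin{cases}\langle s\rangle^{-1/2}(t-s)^{-1/2},&t-s\le\langle s\rangle,\\ \langle t\rangle^{-1}(\langle t\rangle/\langle s\rangle)^{a+3/2+\gamma},&t-s\ge\langle s\rangle.\end{cases}$$
Up to sign, the operator on the left is the kernel of $(I-\mathcal K_W)^{-1}-I$. So $(I-\mathcal K_W)^{-1}$ is bounded, uniformly in $\lambda$, on
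$$X=L^1\big(\mathbb R^3\times(0,2\lambda^2);\langle t\rangle^{-a-3/2-2\gamma}dx\,dt\big).$$
Since $\|W\odot h\|_X\le C\|h\|_\infty$, we obtain
$$\|\mathcal T_Wh\|_X\le C\|h\|_\infty,\qquad\text{while}\qquad\|R\|\le C\lambda^{2a+3+4\gamma}\|R\|_X\quad(R\in X).\tag{12}$$

**Step 2: lower bound.** Write $\mathcal A(v_1,v_2)=\Theta(\mathcal T_Wc)$, and set
$$\zeta=(\mathcal O\mathcal T_{v_1}c)(1)\in L^2_\sigma,\qquad\phi(Z)=\Theta\big(v_2\odot S_{v_2}(\cdot,1)Z\big).$$
Then $\phi$ is a bounded functional on $L^2_\sigma$. Switching on $v_1$ changes the field $c+\mathcal O\mathcal T_Wc$ by $S_W(t,1)\zeta$ for $t\ge1$, while $v_2$ has no effect before time $\lambda^2$. By scaling,
$$\mathcal A(v_1,v_2)-\mathcal A(0,v_2)-\mathcal A(v_1,0)+\mathcal A(0,0)=\lambda^3\phi(e^{\tau\mathcal L}\zeta),\qquad\tau=2\log\lambda.\tag{13}$$

*We can choose $v_1$ with $Z:=\Pi\zeta\ne0$.* For $v_1=\epsilon v$,
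$$\partial_\epsilon\zeta|_{\epsilon=0}=-\int_0^1e^{(1-s)\Delta}(c\cdot\nabla)v\,ds.$$
Suppose $\Pi$ annihilates all these vectors. Then some nonzero $\psi\in L^2_\sigma$ is orthogonal to all of them. Concentrating $v$ near $s=1$ gives $\bar c\cdot\nabla\psi=0$. Since $\bar c\cdot k\ne0$ for almost every $k$, we get $\psi=0$, a contradiction.

*We can choose $v_2$ with $\phi(Z)\ne0$.* For $v_2=\epsilon v$,
$$\partial_\epsilon\phi(Z)|_{\epsilon=0}=\tfrac23\int_1^2\!\!\int v\cdot\bar Me^{(s-1)\Delta}Z.$$
If this vanishes for all $v$, then $\bar MZ$ is a gradient. Since $\bar M^{-1}=M$, the vector $\hat Z(k)$ is then a multiple of $Mk$. But $k\cdot\hat Z=0$ and $k\cdot Mk\ne0$ almost everywhere, so $Z=0$, a contradiction.

With these choices, the Laplace transform $\phi((\sigma-\mathcal L)^{-1}\zeta)$ of $\phi(e^{\tau\mathcal L}\zeta)$ has residue $\phi(\Pi\zeta)\ne0$ at $\sigma_0$. Therefore $\phi(e^{\tau\mathcal L}\zeta)$ is not $O(e^{(a-\gamma)\tau})$. By (13), after possibly replacing $v_1$, $v_2$ or both by zero,
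$$|\Theta(\mathcal T_Wc)|\ge\lambda^{2a+3-2\gamma}\quad\text{for arbitrarily large }\lambda.\tag{14}$$

**Step 3: twelve copies.** For such $\lambda$, put
$$D=\lambda^{1+10\gamma},\qquad W_g=g\cdot\big[W(\cdot-Dx_0,\cdot-D^2/2)\big],\qquad\tilde V=\sum_{g\in G}W_g.$$
The supports of the $W_g$ are at mutual distance at least $D/C$. Write $\mathcal T_{\tilde V}h=\sum_gR_g$, where
$$R_g=W_g\odot\Big(h+\mathcal OR_g+\sum_{g'\ne g}\mathcal OR_{g'}\Big).$$
By (5) and $\|W(t)\|_1\le C\lambda^2$, each coupling $R_{g'}\mapsto W_g\odot\mathcal OR_{g'}$ with $g'\ne g$ has norm at most $C(\lambda/D)^4$ in the time-shifted space $X$. By Step 1 and a Neumann series,
$$\|\mathcal T_{\tilde V}\|\le C\lambda^{2a+3+4\gamma},\qquad\Big\|\mathcal T_{\tilde V}-\sum_g\mathcal T_{W_g}\Big\|\le C\lambda^{2a+3+4\gamma}(\lambda/D)^4.$$

Take $h=(OM)(x/D,t/D^2)$. Since $g\cdot h=\chi(g)h$, the twelve numbers $\Theta(\mathcal T_{W_g}h)$ are equal. Also $|h-c|\le C\lambda/D$ on $\operatorname{supp}W_{\rm id}$. Hence
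$$|\Theta(\mathcal T_{\tilde V}h)-12\,\Theta(\mathcal T_Wc)|\le C\lambda^{2a+3-6\gamma}.$$
Let $V=\tilde V_{1/D}$. For large $\lambda$ it has the required support, and (10) and (14) give
$$\|\mathcal T_V\|\le C\lambda^{2a-1-36\gamma},\qquad|\mu|\ge\lambda^{2a-1-42\gamma}.$$
Define $\rho$ by $\rho^{-3.5}=\lambda^{2a-1}$. Since $3.5\cdot42\gamma/19<0.05$, both desired inequalities hold strictly for large $\lambda$.

Finally, mollify $V$ in time. The mollifications converge in $L^3_tL^\infty_x$. By Hölder's inequality the operators $\mathcal K_V$ converge in norm, and hence so do the operators $\mathcal T_V$. The strict inequalities persist. ∎

## 5. A cascade on the torus

Fix $\rho$ and $V$ as in Proposition 2, with $\rho$ small enough for Lemma 3 below. From now on put
$$\ell_n=\rho^n,\qquad Q_n=B_{\ell_n}\times(\ell_n^2/4,\ell_n^2),\qquad J=\{n\ge n_0\}\setminus\bigcup_{i\ge1}[i^3,i^3+i).$$
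The set $J$ has density one and arbitrarily long gaps.

For $n\in J$, let $\mathcal T_n$ be the response operator of $V_{\ell_n}$ on $\mathbb T$. For other integers $n$, let $\mathcal T_n=0$. The periodic and Euclidean versions of $\mathcal K_{V_{\ell_n}}$ differ by at most $C_V\ell_n^4$ on $L^1(Q_n)$. We may therefore fix $n_0\ge1$ so large that $\ell_{n_0}^2<T$ and
$$\|\mathcal T_n-\mathcal T_{V_{\ell_n}}\|\le\ell_n^4\qquad(n\in J).\tag{15}$$

Define
$$m=\sum_{n\in J}V_{\ell_n},\qquad f_0=\partial_tm-\Delta m+\mathbb P\operatorname{div}(m\otimes m).$$
Both fields are symmetric and smooth for $t>0$. Scaling gives $\|m(t)\|_2\le Ct^{1/4}$ and $\|\nabla m(t)\|_\infty\le C/t$. The force $f_0$ is the Leray projection of a field bounded by $Ct^{-3/2}1_{|x|\le2\sqrt t}$. Since $L^{6/5}\subset H^{-1}$, it satisfies (3). The field $m$ is a Leray–Hopf solution with data $(0,f_0)$.

**Lemma 3.** *Let $R$ be a stress supported in $B_{\ell_{n+1}}\times(0,\ell_{n+1}^2)$, and let $R^+=R+\mathcal T_n\mathcal OR$.*

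1. *Always, $\|R^+\|\le\rho^{-3.6}\|R\|$.*
2. *If $R$ is $G$-invariant, then $\|R^+\|\le\rho^{-2.6}\|R\|$.*
3. *Suppose $R$ has type $\chi$ and $\|R\|\le\rho^{-0.2}|\Theta(R)|$. Then $R^+$ has the same two properties. If $n\in J$, then also $|\Theta(R^+)|\ge\rho^{-3.4}|\Theta(R)|$.*

The scale-critical growth factor for a stress is $\rho^{-3}$. So item 2 expresses stability and item 3 instability.

*Proof.* We may assume $n\in J$. The constants in this proof are absolute. By (5) and the mean value theorem, on $Q_n$,
$$\Big|\mathcal OR-O(x,t)\iint R\Big|\le C\rho\,\ell_n^{-4}\|R\|.$$
This includes the periodization error, since $\ell_n^4\le\rho$. Also $|O|\le C\ell_n^{-4}$ on $Q_n$, and $\|\mathcal T_n\|\le2\rho^{-3.5}\ell_n^4$ by (10) and (15).

Thus $\|\mathcal T_n\mathcal OR\|\le C\rho^{-3.5}\|R\|$, which gives item 1 for small $\rho$. For invariant $R$ the leading term vanishes by (11). The bound then improves to $C\rho^{-2.5}\|R\|$, which gives item 2.

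In item 3 the leading term is $\Theta(R)\,OM$. By (10), (15) and the homogeneity of $O$,
$$|\Theta(R^+)-(1+\mu)\Theta(R)|\le C\rho^{-2.5}\|R\|\le C\rho^{-2.7}|\Theta(R)|,$$
$$\|R^+\|\le C\rho^{-3.5}|\Theta(R)|+C\rho^{-2.5}\|R\|\le\rho^{-3.6}|\Theta(R)|.$$
Since $|\mu|\ge\rho^{-3.45}$, both inequalities in item 3 follow for small $\rho$. The type is preserved because $V$ is symmetric. ∎

From here on, constants may depend on $V$, $\rho$, $n_0$ and $T$.

**Lemma 4.** *There is a real, mean-zero, divergence-free field $d\not\equiv0$, smooth on $\mathbb T\times(0,T]$, with*
$$\partial_td-\Delta d+\mathbb P\operatorname{div}(m\odot d)=0,\qquad\|d(t)\|_2\le Ct^{0.44},\qquad\|d(t)\|_{\mathbf H_{-1}}\le Ct^{0.94}.$$

*Proof.* For $k>n_0$, let $\Sigma_k^k$ be $M$ times a nonnegative, spatially radial bump supported in $Q_k$. For $n=k-1,\dots,n_0$, put
$$\Sigma_n^k=\Sigma_{n+1}^k+\mathcal T_n\mathcal O\Sigma_{n+1}^k.$$
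By Lemma 3(3) we can normalize so that $\Theta(\Sigma_{n_0}^k)=1$. Since $J$ has density one,
$$\|\Sigma_n^k\|\le\rho^{-0.2}\rho^{3.4\,\#(J\cap[n_0,n))}\le C\ell_n^{3.38}.\tag{16}$$

For fixed $n$, the fields $\mathcal O\Sigma_{n+1}^k$ are bounded and equi-Lipschitz on $Q_n$. Along a diagonal subsequence in $k$, every increment $\mathcal T_n\mathcal O\Sigma^k_{n+1}$ therefore converges in $L^1$. By (16), $\Sigma^k_{n_0}$ converges in $L^1$ to a stress $R$ with
$$R=m\odot\mathcal OR,\qquad\Theta(R)=1,\qquad\int_0^t\|R(s)\|_1\,ds\le Ct^{1.69}.$$
So $\mathcal OR$ is a nonzero solution of the linearized equation. Let $d$ be its real or imaginary part, chosen to be nonzero.

At $t=\ell_n^2/4$, all earlier stress is supported before time $\rho^2\ell_n^2$. Hence $d(t)$ is smooth and $\|d(t)\|_2\le Ct^{-5/4}t^{1.69}=Ct^{0.44}$. Smoothness propagates to later times. Gronwall's lemma with $\|\nabla m\|_\infty\le C/t$ gives the $L^2$ bound at intermediate times. The $\mathbf H_{-1}$ bound follows by using (6) for frequencies $|k|\le t^{-1/2}$ and the $L^2$ bound for the others. ∎

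**Lemma 5.** *Suppose that $r=\mathcal O(m\odot r+F)$ on $(0,T')$, where $m\odot r$ and $F$ are integrable. Put*
$$A(t)=\int_0^t\big(\|m\odot r\|_1+\|F\|_1\big)\,ds.$$
*Then, for $t_1=\ell_k^2\le t\le T'$,*
$$A(t)\le C(t/t_1)^\alpha A(t_1)+C\int_{t_1}^t(t/s)^\alpha\|F(s)\|_1\,ds,\tag{17}$$
*with $\alpha=1.8$ and $C$ independent of $k$. If $r$ is symmetric, one can take $\alpha=1.3$.*

*Proof.* Write $A=A_1+A_2$ according to the two summands. Let $t\in[\ell_{n+1}^2,\ell_n^2]$, and let $R$ be the part of $m\odot r$ before time $\ell_{n+1}^2$. For $n\in J$, on $Q_n$,
$$m\odot r=\mathcal T_n\mathcal OR+(I-\mathcal K)^{-1}\mathcal KF,$$
where $\mathcal K$ is the periodic version of $\mathcal K_{V_{\ell_n}}$. The operator $(I-\mathcal K)^{-1}\mathcal K$ is causal and bounded uniformly in $n$. By Lemma 3,
$$A_1(t)\le\rho^{-2\alpha}A_1(\ell_{n+1}^2)+CA_2(t).$$
This also holds, trivially, for $n\notin J$. Iterating back to $t_1$ gives
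$$A_1(t)\le C(t/t_1)^\alpha A_1(t_1)+C\sum_{i=n}^{k-1}(t/\ell_i^2)^\alpha A_2\big(\min(t,\ell_i^2)\big).$$
Insert $A_2(s)=A_2(t_1)+\int_{t_1}^s\|F\|_1$ and sum the geometric series. ∎

## 6. Nonlinear estimates

Let $\vartheta$ be a smooth function of time that vanishes near $0$ and satisfies $|\vartheta|+|t\vartheta'|\le\eta$. Let $u$ be *any* Leray–Hopf solution on $(0,T')$, $T'\le T$, with data $(0,f_0+\vartheta'd)$. Put
$$z=u-m,\qquad r=z-\vartheta d,\qquad y(t)=\|z(t)\|_2^2.$$
Then $r=\mathcal O(m\odot r+z\otimes z)$. Define $A$ as in Lemma 5 with $F=z\otimes z$, so that $\|F\|_1=y$. We claim that
$$y(t)\le C\eta^2t^{0.88}+Ct^{-5/2}A(t)^2\qquad\text{for a.e. }t.\tag{18}$$

We use Schonbek's Fourier splitting [Sc]. Since $m$ is smooth for $t>0$, the usual relative energy inequality and Lemma 4 give, in distributions on $(0,T')$,
$$y'+2\|\nabla z\|_2^2\le\frac{C_0}t\big(y+\eta^2t^{0.88}\big).$$
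Let $\kappa^2=(C_0+3)/(2t)$, and let $z_\kappa$ be the part of $z$ with frequencies $|k|\le\kappa$. By Plancherel's theorem and (6),
$$\|\nabla z\|_2^2\ge\kappa^2\big(y-\|z_\kappa\|_2^2\big),\qquad\|z_\kappa\|_2^2\le C\eta^2t^{0.88}+C\kappa^5A^2.$$
Hence $(t^3y)'\le C\eta^2t^{2.88}+Ct^{-1/2}A^2$. Since $y$ is bounded and $A$ is nondecreasing, integration from $0$ gives (18).

**Proposition 6.** *For every $T'\le T$, the only symmetric Leray–Hopf solution on $(0,T')$ with data $(0,f_0)$ is $m$.*

*Proof.* Here $\eta=0$ and $r=z$. The energy inequality gives $\|u(t)\|_2^2\le\int_0^t\|f_0\|_{\mathbf H_{-1}}^2$. Hence $y\le Ct^{1/2}$ and $A\le Ct^{3/2}$.

For large $i$, put $t_0=\ell_{i^3+i}^2$ and $t_1=\ell_{i^3}^2$. Both $m$ and $f_0$ vanish on $[t_0,t_1]$. On this interval $A'=y\le Ct_0^{1/2}$, so $A\le Ct_0^{1/2}t$. Two applications of (18) give, successively,
$$y\le Ct_0t^{-1/2},\qquad A\le Ct_0t^{1/2},\qquad y\le Ct_0^2t^{-3/2},\qquad A\le Ct_0^{3/2},$$
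with constants independent of $i$. Thus the continuous function $B(t)=t^{-3/2}A(t)$ satisfies $B(t_1)\le C\rho^{3i}$.

By (18), $y\le Ct^{1/2}B^2$. Apply (17) with $\alpha=1.3$. Since $1.3<3/2$, we obtain
$$B(t)\le C\rho^{3i}+C\sup_{[t_1,t]}B^2\qquad(t_1\le t\le T').$$
For large $i$, continuity gives $B\le2C\rho^{3i}$ on $[t_1,T']$. Letting $i\to\infty$ shows that $A\equiv0$, so $u=m$. ∎

Choose $t_*>0$ and a smooth field $\varphi$, supported in $\mathbb T\times(t_*,T)$, such that the functional $\Lambda(v)=\iint v\cdot\varphi$ has $\Lambda(d)=1$.

**Proposition 7.** *There are $\eta_0,C_*>0$ with the following property. Let $\vartheta$ be as above with $\eta\le\eta_0$, and suppose that $\vartheta$ equals a constant $\theta$ on $[t_*,T]$. If $(\Phi_j)$ satisfies (S2) and (S3), then*
$$\limsup_{j\to\infty}\big|\Lambda\big(\Phi_j(f_0+\vartheta'd)-m\big)-\theta\big|\le C_*\eta^2.$$

*Proof.* Let $u$ be any limit point of the scheme. Near $t=0$ the force equals $f_0$, so $u$ is symmetric there by (S2). By Proposition 6, $z$ and $A$ vanish near $t=0$.

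Now put $B=t^{-1.88}A$. By (18),
$$y\le Ct^{0.88}\big(\eta^2+t^{0.38}B^2\big).$$
Apply (17) with $\alpha=1.8$ and with $t_1$ so small that $A(t_1)=0$. Since $1.8<1.88$,
$$B(t)\le C\eta^2+C\sup_{(0,t]}B^2.$$
The constant does not depend on how early $\vartheta$ is switched on. For small $\eta$, continuity gives $B\le2C\eta^2$ on $(0,T]$. By (6),
$$|\Lambda(u-m)-\theta|=|\Lambda(r)|\le CA(T)\le C_*\eta^2.$$
This holds for every limit point, so (S3) gives the claim. ∎

## 7. Proof of Theorem C

Fix $\eta\le\eta_0$ so small that $h:=\eta/5$ satisfies $C_*\eta^2<h/4$. Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$ and $0\le\psi'\le2$. Let $(s_k)$ be a dense sequence in $[h/4,3h/4]$.

We will choose indices $j_1<j_2<\cdots$, numbers $\theta_k\in[0,h]$, and times with $2t_1<t_*$ and $2t_{k+1}<t_k$. With $\theta_0=0$, set
$$\vartheta_k(t)=\sum_{i=1}^k(\theta_i-\theta_{i-1})\psi(t/t_i),\qquad f_k=f_0+\vartheta_k'd.$$
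The sum telescopes, so $|\vartheta_k|\le h$ and $\vartheta_k=\theta_k$ on $[t_*,T]$. Also $|t\vartheta_k'|\le4h$. Thus Proposition 7 applies to $f_k$ for all such choices.

Suppose the choices have been made up to index $k-1$. By Lemma 4, $\|f_k-f_{k-1}\|_{\mathcal F}\le Ct_k^{0.44}$, uniformly in $\theta_k$. By (S1), we can fix $t_k$ so small that
$$|\Lambda(\Phi_{j_i}f_k-\Phi_{j_i}f_{k-1})|\le2^{-k}\qquad\text{for all }i<k\text{ and all }\theta_k\in[0,h].\tag{19}$$

Next apply Proposition 7 to the two choices $\theta_k=0$ and $\theta_k=h$. It gives an index $j_k>j_{k-1}$ for which $\Lambda(\Phi_{j_k}f_k-m)$ is less than $h/4$ for the first choice and greater than $3h/4$ for the second. By (S1) and the intermediate value theorem, we can choose $\theta_k\in[0,h]$ with
$$\Lambda(\Phi_{j_k}f_k-m)=s_k.\tag{20}$$

The forces $f_k$ converge in $\mathcal F$ to a force $f$. The added pulses have disjoint time supports that accumulate only at $0$. So $f$ is smooth for $t>0$, and it satisfies (3) by Lemma 4. By (19), (20) and (S1),
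$$|\Lambda(\Phi_{j_k}f-m)-s_k|\le2^{-k}.$$

Let $s\in[h/4,3h/4]$, and take a subsequence along which $s_k\to s$. By (S3), a further subsequence of $\Phi_{j_k}f$ converges in $L^2$ to a Leray–Hopf solution $u^s$ with data $(0,f)$ and $\Lambda(u^s-m)=s$. These solutions are pairwise distinct. This proves Theorem C, and with it Theorem B. ∎
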